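\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An energy flux proof of spectral stability of hydraulic shock profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Sukhtayev, Yang and Zumbrun that all nondegenerate
hydraulic shock profiles of the Saint-Venant equations with Froude number $0<F<2$ are weakly spectrally stable.
For an eigenfunction with nonzero eigenvalue in the closed right half-plane, the product of the perturbations
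of mass flux and Bernoulli head is nonincreasing, up to an integrating factor.
It is nonpositive far to the left, and nonnegative far to the right or at the subshock, so the eigenfunction vanishes.
The argument treats real and nonreal eigenvalues together and uses no spectral theory.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
This paper gives a new proof of the spectral stability theorem of \cite{SYZ} for the inviscid Saint-Venant equations
\begin{equation}\label{sv}
\partial_th+\partial_xq=0,\qquad
\partial_tq+\partial_x\Big(\frac{q^2}{h}+\frac{h^2}{2F^2}\Big)=h-\frac{|q|q}{h^2},
\end{equation}
which model a shallow layer of water running down an incline.
Here $h$ is the depth, $q$ the discharge, and $F$ the Froude number.
Gravity and friction balance when $q=h^{3/2}$. We work throughout in the range $0<F<2$, in which these equilibria are stable.

A \emph{hydraulic shock profile} is a traveling wave $(h,q)=(H,Q)(x-ct)$ joining an equilibrium of depth $H_L$
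at $-\infty$ to one of depth $H_R<H_L$ at $+\infty$. Conservation of mass requires
\begin{equation}\label{Q}
Q=cH-q_0,\qquad c=\frac{H_L^{3/2}-H_R^{3/2}}{H_L-H_R},\qquad q_0=\frac{H_LH_R}{\sqrt{H_L}+\sqrt{H_R}}.
\end{equation}
The speed $c$ is characteristic at the single depth $H_s:=(Fq_0)^{2/3}$.
The profiles were classified by Yang and Zumbrun. Their description, recalled next, is the only outside result used in our proof.

\begin{proposition}[{\cite[Proposition 1.1 and \S2]{YZ}; see also \cite[\S2]{FRYZ}}]\label{existprop}
Let $0<F<2$ and $H_L>H_R>0$. Then $H_s<H_L$, and the nondegenerate hydraulic shock profiles are, up to translation, the following.
\begin{enumerate}
\item[(i)] If $H_s<H_R$, then $H$ is smooth and decreases strictly from $H_L$ to $H_R$.
\item[(ii)] If $H_s>H_R$, then on $x<0$ the depth $H$ is smooth and decreases strictly from $H_L$ to a value
$H_*=H(0^-)\in(H_s,H_L)$, while $H\equiv H_R$ on $x>0$. The jump at $x=0$ is a Lax shock of \eqref{sv}, called the subshock.
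\end{enumerate}
\end{proposition}

The borderline case $H_s=H_R$, that is, $H_R/H_L=2F^2/(1+2F+\sqrt{1+4F})$, is called \emph{degenerate}.
As in \cite{SYZ}, it is not considered.

\subsection{Main results}\label{s:results}
Put $U:=Q/H$. In the frame of the wave, the eigenvalue equation for a perturbation $v=(h,q)^T$ is
\begin{equation}\label{syseval}
\lambda v+(Av)'=Ev,\qquad
A=\begin{pmatrix}-c&1\\ H/F^2-U^2&2U-c\end{pmatrix},\quad
E=\begin{pmatrix}0&0\\ 1+2U^2/H&-2U/H\end{pmatrix}.
\end{equation}
For a smooth profile it is posed on $I:=\R$. For a discontinuous profile it is posed on $I:=(-\infty,0]$,
values at $0$ being limits from the left, together with the linearized jump condition
\begin{equation}\label{bc}
[\lambda\overline W-R(\overline W)]_\perp\cdot A(0^-)v(0^-)=0.
\end{equation}
Here $\overline W=(H,Q)^T$, $R$ is the vector of right-hand sides in \eqref{sv}, $[f]=f(0^+)-f(0^-)$,
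and $y_\perp\cdot z=y_2z_1-y_1z_2$.

A solution is \emph{decaying} if it tends to zero at each infinite end of $I$.
This includes all $L^2$ solutions, since these lie in $H^1$ by \eqref{syseval}.
Following \cite{SYZ}, we call a profile \emph{weakly spectrally stable} if the eigenvalue problem has no
nontrivial decaying solution with $\Re\lambda\ge0$ and $\lambda\ne0$. We prove Theorem 1.2 of \cite{SYZ}:

\begin{theorem}\label{main}
For all $0<F<2$ and $H_L>H_R>0$ with $H_R\neq H_s$, the hydraulic shock profile of Proposition \ref{existprop} is weakly spectrally stable.
\end{theorem}

\begin{proof}
Case (i) is Corollary \ref{smoothstab}, and case (ii) is Corollary \ref{discontstab}.
\end{proof}

By the results of \cite{MZ,YZ}, Theorem \ref{main} implies linear and nonlinear orbital stability,
with the decay rates recorded in \cite[Corollary 1.3]{SYZ}. We do not revisit that implication.

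\subsection{Discussion and open problems}\label{s:discussion}
The proof in \cite{SYZ} converts \eqref{syseval} into a scalar quadratic pencil by a $\lambda$-dependent Liouville transformation,
and computes spatial decay rates to match the two eigenvalue problems.
Nonreal eigenvalues are excluded by an integral identity, and real ones by Sturm--Liouville and homotopy arguments.
The required signs come from polynomial inequalities, checked separately for the two types of profile.
Sukhtayev and Zumbrun \cite{SZ} later recovered the theorem from a Maslov index count for quadratic pencils,
and Howard and Sukhtayev \cite{HSu} treated the problem by renormalized oscillation theory.
Faye, Rodrigues, Yang and Zumbrun \cite{FRYZ} extended the Sturm--Liouville argument to convective stability for $F>2$,
a regime not addressed here.

We stay with the first-order system and follow the sign of one real function, the energy flux $K=\Re(\bar mb)$,
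where $m$ and $b$ are the perturbations of mass flux and Bernoulli head. There are three steps.
\begin{enumerate}
\item Up to an integrating factor, $K$ is nonincreasing (Lemma \ref{energy}).
\item For a decaying solution, $K\le0$ near $-\infty$ and, in the smooth case, $K\ge0$ near $+\infty$ (Lemma \ref{far}).
\item At a subshock, $K\ge0$ (Lemma \ref{shock}).
\end{enumerate}
No decay rates, essential spectrum, eigenvalue counts or continuation arguments are needed, nor is the value of $H_*$.
The polynomial inequalities are replaced by one comparison of momentum fluxes, valid for both types of profile (Lemma \ref{signs}).

Each of the two estimates has precedents.
The energy identity in step (1) is a relative of the integral identity by which \cite{SYZ} excludes nonreal eigenvalues,
and it rests on the positivity of the same coefficient, up to a positive factor (Remark \ref{r:alpha}).
Weighted quadratic energies of this kind were used by Bastin and Coron \cite{BC} and by Hayat and Shang \cite{HSh}
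for boundary control of steady flows in a finite channel.
Step (2) is a spectral form of the $L^1$ contraction known for semilinear relaxation systems under the
subcharacteristic condition \cite{MN,N}. That contraction can fail in the interior of a large profile (Remark \ref{r:L1}),
and we use it only near infinity.
The new points are the combination of the two estimates through the sign of $K$,
and the short derivation of the interior and boundary signs.

The question raised in \cite{SYZ}, whether profiles of general $2\times2$ relaxation systems are always stable, is not settled here.
Remark \ref{r:L1} identifies the condition used in step (1) as an averaged subcharacteristic condition along the wave.
It would be interesting to know which systems satisfy it.

\section{Profiles and reduction to flux variables}

\subsection{Profiles}
By \eqref{Q}, the line $Q=cH-q_0$ is the chord of the strictly convex function $H^{3/2}$ over $[H_R,H_L]$.
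On $I$ we have $H_R<H<H_L$, so $Q>H^{3/2}$. That is,
\begin{equation}\label{rneg}
U>0\quad\text{and}\quad r:=H-U^2<0\qquad\text{on }I.
\end{equation}
Set
\[
s:=c-U=\frac{q_0}{H}>0,\qquad \sigma:=\frac{\sqrt H}{F},\qquad a:=\sigma^2-s^2=\frac{H^3-H_s^3}{F^2H^2}.
\]
The eigenvalues of $A$ are $\mu_\pm:=-s\pm\sigma$, and $\det A=-a$.
By Proposition \ref{existprop}, $a$ is bounded away from zero on the whole profile.
Hence a solution of \eqref{syseval} on an interval where the profile is smooth vanishes identically if it vanishes at one point.

In the moving frame, the momentum flux of the profile is
$P(H):=q_0^2/H+H^2/(2F^2)$, up to an additive constant.
The second equation of \eqref{sv} and its jump condition therefore read
\begin{equation}\label{profileODE}
P(H)'=aH'=r,\qquad\text{and, in case (ii),}\quad P(H_*)=P(H_R).
\end{equation}
In particular, $H'\to0$ as $x\to\pm\infty$.

\begin{lemma}\label{signs}
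On $I$ we have $\sigma>s$ and $2\sigma^2>sU$.
\end{lemma}

\begin{proof}
By \eqref{rneg} and \eqref{profileODE}, $P(H)$ decreases along $I$, and in both cases its limit at the right end of $I$ is $P(H_R)$.
So $P(H)\ge P(H_R)$ on $I$. Dividing by $H-H_R>0$ and writing $s_R:=q_0/H_R$, we get
\[
\sigma^2=\frac{H}{F^2}>\frac{H+H_R}{2F^2}\ge\frac{q_0^2}{HH_R}=s\,s_R.
\]
Both claims follow, because $s_R>s$ and
\[
2s_R=\frac{2H_L}{\sqrt{H_L}+\sqrt{H_R}}>\sqrt{H_L}=c-\frac{q_0}{H_L}>U.\qedhere
\]
\end{proof}

\subsection{Reduction to flux variables}\label{s:red}
Let $v=(h,q)^T$ solve \eqref{syseval} on an interval where the profile is smooth. Define
\begin{equation}\label{vars}
u:=\frac{q-Uh}{H},\qquad m:=q-ch=Hu-sh,\qquad b:=\frac{h}{F^2}-su.
\end{equation}
These are the perturbations of the velocity, of the mass flux $Q-cH$, and of the Bernoulli head $\frac12(U-c)^2+H/F^2$.
Solving for $h$ and $u$ gives
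\begin{equation}\label{inverse}
ah=Hb+sm,\qquad au=sb+\frac{m}{F^2},
\end{equation}
and substituting $q=Uh+Hu$ and $c=U+s$ gives
\begin{equation}\label{Av}
Av=\begin{pmatrix}m\\ cm+Hb-sm\end{pmatrix},\qquad Ev=\begin{pmatrix}0\\ h-2Uu\end{pmatrix}.
\end{equation}
The first row of \eqref{syseval} is thus $m'=-\lambda h$.
The second row minus $c$ times the first is $(Hb-sm)'+\lambda m=h-2Uu$.
Since $s'=-sH'/H$, its left side equals
\[
Hb'+\frac{H'}{H}(Hb+sm)+\lambda(sh+m)=H(b'+\lambda u)+\Big(1-\frac{U^2}{H}\Big)h,
\]
by \eqref{inverse} and $aH'=H-U^2$. We arrive at
\begin{equation}\label{fluxsys}
\lambda h+m'=0,\qquad \lambda u+b'=S:=\frac{U^2}{H^2}\,h-\frac{2U}{H}\,u.
\end{equation}
Finally, by \eqref{inverse},
\begin{equation}\label{gamma}
S=\kappa b-\gamma m,\qquad \kappa:=\frac{U(U-2s)}{aH},\qquad \gamma:=\frac{U(2\sigma^2-sU)}{aH^2}.
\end{equation}
Lemma \ref{signs} shows that $\gamma>0$ on $I$. The sign of $\kappa$ plays no role. Define the \emph{energy flux}
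\[
K:=\Re(\bar m b).
\]

\begin{lemma}\label{energy}
Let $v$ solve \eqref{syseval} on $I$, with $\Re\lambda\ge0$ and $\lambda\neq0$.
If $K(x_1)\le0\le K(x_2)$ for some $x_1<x_2$ in $I$, then $v\equiv0$.
\end{lemma}

\begin{proof}
The quantity
\[
\mathcal E:=h\bar b+u\bar m=\frac{|h|^2}{F^2}-2s\Re(h\bar u)+H|u|^2
\]
is real, and it is nonnegative because $s^2<\sigma^2=H/F^2$. By \eqref{fluxsys} and \eqref{gamma},
\begin{equation}\label{identity}
K'=\Re(m'\bar b+b'\bar m)=\kappa K-\gamma|m|^2-(\Re\lambda)\,\mathcal E.
\end{equation}
With $\omega(x):=\exp(-\int_0^x\kappa)$, it follows that $(\omega K)'\le-\omega\gamma|m|^2$. Hence
\[
\int_{x_1}^{x_2}\omega\gamma|m|^2\,dx\le(\omega K)(x_1)-(\omega K)(x_2)\le0,
\]
and $m=0$ on $[x_1,x_2]$. Then $h=-m'/\lambda=0$ and $q=m+ch=0$ on $[x_1,x_2]$, so $v\equiv0$.
\end{proof}

\begin{remark}\label{r:alpha}
The coefficient of $\lambda$ in the pencil of \cite{SYZ}, called $\alpha$ there, equals $H\gamma/a$.
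Lemma \ref{signs} thus gives a short proof of its positivity.
\end{remark}

\section{Spectral stability of smooth hydraulic shock profiles}

It remains to find the sign of $K$ at the ends of $I$. Near infinity we use the characteristic variables
\[
z_\pm:=h\pm\theta u,\qquad \theta:=F\sqrt H.
\]
Since $\theta\sigma=H$ and $\theta/F^2=\sigma$, definition \eqref{vars} gives $\mu_\pm z_\pm=m\pm\theta b$.
Setting $N:=\mu_+|z_+|+\mu_-|z_-|$, we obtain
\begin{equation}\label{KN}
4\theta K=|m+\theta b|^2-|m-\theta b|^2=N\,\big(\mu_+|z_+|-\mu_-|z_-|\big).
\end{equation}
On $I$ we have $\mu_-<0<\mu_+$ by Lemma \ref{signs}, so $K$ and $N$ have the same sign there.
The next lemma applies to both types of profile.

\begin{lemma}\label{far}
Let $\Re\lambda\ge0$. If a solution $v$ of \eqref{syseval} tends to zero at $-\infty$, then $N\le0$ near $-\infty$.
If it tends to zero at $+\infty$, then $N\ge0$ near $+\infty$.
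\end{lemma}

\begin{proof}
From $\mu_\pm z_\pm=m\pm\theta b$ and \eqref{fluxsys},
\begin{equation}\label{char}
\lambda z_\pm+(\mu_\pm z_\pm)'=\pm(\theta S+\theta'b)=\pm(k_-z_--k_+z_+).
\end{equation}
The last equality defines real functions $k_\pm(x)$, by expressing $\theta S+\theta'b$ in terms of $z_\pm$.
They depend continuously on $(H,H')$. At an endstate we have $\theta'=0$, $H=U^2$ and $\theta=FU$, so that
\[
\theta S+\theta'b=\frac{Fh-2\theta u}{U}=\frac{2+F}{2U}\,z_--\frac{2-F}{2U}\,z_+.
\]
Since $0<F<2$, both $k_+$ and $k_-$ are positive for large $|x|$.

For such $x$, the locally Lipschitz functions $|z_\pm|$ satisfy, almost everywhere,
\begin{equation}\label{kato}
(\mu_\pm|z_\pm|)'\le k_\mp|z_\mp|-k_\pm|z_\pm|.
\end{equation}
Indeed, where $z_\pm\neq0$ this follows on multiplying \eqref{char} by $\bar z_\pm/|z_\pm|$, taking real parts,
and using $\Re\lambda\ge0$. At a zero of $z_\pm$ where $|z_\pm|$ is differentiable,
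the left side vanishes and the right side is nonnegative.

Adding the two inequalities \eqref{kato} gives $N'\le0$ almost everywhere for large $|x|$.
So $N$ is nonincreasing near the end in question, and it tends to zero at that end. This gives the stated signs.
\end{proof}

\begin{corollary}\label{smoothstab}
Every smooth hydraulic shock profile is weakly spectrally stable.
\end{corollary}

\begin{proof}
Let $v$ be a decaying solution with $\Re\lambda\ge0$ and $\lambda\ne0$.
By Lemma \ref{far} and \eqref{KN}, $K\le0$ near $-\infty$ and $K\ge0$ near $+\infty$. Lemma \ref{energy} gives $v\equiv0$.
\end{proof}

\section{Spectral stability of discontinuous hydraulic shock profiles}

Here the boundary condition supplies the sign at the right end of $I$.

\begin{lemma}\label{shock}
If $\Re\lambda\ge0$, $\lambda\ne0$, and $v$ satisfies \eqref{bc}, then $K(0^-)\ge0$.
\end{lemma}

\begin{proof}
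All functions are evaluated at $0^-$. Since $[Q]=c[H]$ and the right state is an equilibrium,
\[
[\lambda\overline W-R(\overline W)]=\big(\lambda[H],\ c\lambda[H]+r\big)^T.
\]
This vector is nonzero, so \eqref{bc} says that $Av$ is a multiple of it, with some factor $\eta\in\C$. By \eqref{Av},
\[
m=\eta\lambda[H],\qquad Hb=sm+\eta r.
\]
Therefore
\[
HK=s|m|^2+|\eta|^2\,r\,[H]\,\Re\lambda\ge0,
\]
because $s>0$, $[H]=H_R-H_*<0$, and $r<0$ by \eqref{rneg}.
\end{proof}

\begin{corollary}\label{discontstab}
Every discontinuous hydraulic shock profile is weakly spectrally stable.
\end{corollary}

\begin{proof}
Let $v$ be a decaying solution of \eqref{syseval}--\eqref{bc} with $\Re\lambda\ge0$ and $\lambda\ne0$.
By Lemma \ref{far} and \eqref{KN}, $K\le0$ near $-\infty$. By Lemma \ref{shock}, $K(0^-)\ge0$.
Lemma \ref{energy} gives $v\equiv0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

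\begin{remark}
One may also pose \eqref{syseval} on both sides of the subshock, with
$[\lambda\overline W-R(\overline W)]_\perp\cdot[Av]=0$ in place of \eqref{bc}. This yields no further eigenvalues with $\Re\lambda\geq0$.
On $x>0$ we have $H=H_R<H_s$, so $\mu_-<\mu_+<0$ and $N<0$ wherever $v\neq0$.
Lemma \ref{far} then forces a decaying solution to vanish for large $x$, hence for all $x>0$,
and the two-sided condition reduces to \eqref{bc}.
\end{remark}

\begin{remark}\label{r:L1}
Comparing coefficients of $m$ in the two expressions for $\theta S+\theta'b$ given by \eqref{gamma} and \eqref{char}, we find
\[
\theta\gamma=\frac{k_+}{\mu_+}+\frac{k_-}{|\mu_-|}\qquad\text{on }I.
\]
At an equilibrium, positivity of both $k_+$ and $k_-$ is the subcharacteristic condition.
Along the wave, Lemma \ref{energy} needs only this weighted sum to be positive, and the difference matters.
Taking $z_-=0$ in $\theta S+\theta'b$ gives
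\[
2Hk_+=2U-\frac{U^2}{\sigma}-\frac{r}{2(\sigma+s)}.
\]
Fix $H_L=1$ and let $H_R\to0$, so that $c\to1$, $q_0\to0$ and $H_*\to0$.
At a fixed depth $H\in(0,1)$ the right side tends to $2-F(1+H)/(2\sqrt H)$, which is negative for small $H$.
So the argument of Lemma \ref{far} cannot be applied along the whole of a large-amplitude profile.
\end{remark}

\end{document}
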